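\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\PPP{\mathbb{P}}
\newcommand\cccc{\mathfrak{c}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\otp{\mathrm{otp}}
\newcommand\one{\mathbf{1}}

\title[Countable Levels and Metrizable Quotients]
{Countable Levels and Metrizable Quotients of Compact Scattered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Kunen's bound on the number of countable levels
of a compact scattered space in random real extensions and in ccc finite
support product extensions. The proof compares the heights of two
metrizable quotients of the space.
\end{abstract}

\maketitle

Throughout, ``space'' means ``Hausdorff space'', and $\otp(a)$ is the
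order type of a set $a$ of ordinals. We use the following notation for
Cantor--Bendixson derivatives:

\begin{definition}
Let $I(X)$ denote the set of isolated points of a space $X$. Put
$X^{(0)} = X$ and
$X^{(\alpha+1)} = X^{(\alpha)} \setminus I(X^{(\alpha)})$,
and take intersections at limits. The sets $I(X^{(\alpha)})$ are the
\emph{levels} of $X$. The \emph{height}, $\hgt(X)$, is the index of the
first empty level, and $X$ is \emph{scattered} iff
$X^{(\hgt(X))} = \emptyset$.
\end{definition}

\noindent
Thus every space has a height, scattered or not. Each $X^{(\alpha)}$ is
closed, and $X$ is scattered exactly when each of its nonempty subspaces
has an isolated point.

Under CH, one has the statement which Kunen \cite{Ku} calls $(B)$:
\begin{itemize}
\item[$(B)$] No compact scattered space has more than $\aleph_1$
countably infinite levels.
\end{itemize}
By Baumgartner and Shelah \cite{BS}, it is consistent that $(B)$ fails,
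and even that the first $\omega_2$ levels of some compact scattered space
are all countably infinite. Just \cite{Ju} proved that no space of the
latter kind exists after adding Cohen reals to a model of CH, and
Juh\'asz, Shelah, Soukup, and Szentmikl\'ossy \cite{JSSS} obtained $(B)$
itself there. Kunen \cite[Theorem 9]{Ku} extended their result to random
real extensions and to ccc finite support powers of any partial order of
size at most $2^{\aleph_0}$. Our purpose is to give a simpler proof of his
theorem, which is Theorem \ref{thm-main} below.

Kunen builds a tree of finite independent sequences of clopen sets,
minimizes its rank over subsequences of the levels, and proves conflicting
bounds on this minimum by analyzing the ranks of individual nodes. We keep
his plan of bounding an ordinal from both sides. We also take two devices
from \cite{Ku} and \cite{JSSS}: coding a family that separates the points
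of a level by its trace on a countable dense set, and permuting a
$\Delta$-system of isomorphic names. What is new is that we look at only
countably many levels at a time. The ordinal can then be just the height
of a metrizable quotient, which is countable from the outset. Levels
arranged in order type $\alpha$ give a quotient of height at least
$\alpha$, whereas one automorphism of the forcing shows that a bound for
order type $\omega$ is also a bound for order type $\alpha$. No
independent sequences, trees, or intermediate extensions are needed, and
the two kinds of forcing are handled together.

We start with two classical facts (for the second, see \cite{Ru}), whose
proofs we include for completeness:

\begin{lemma}
\label{lemma-basic}
Every second countable space has countable height. Every continuous image
of a compact scattered space is scattered.
\end{lemma}
\begin{proof}
Given a countable base for $Y$, choose for each $\alpha < \hgt(Y)$ a basic
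set meeting $Y^{(\alpha)}$ in exactly one point. It misses
$Y^{(\alpha+1)}$, so the chosen sets are distinct.

Next, let $f$ map a compact scattered $X$ continuously onto $Y$, and let
$Z \subseteq Y$ be closed and nonempty. By compactness and Zorn's Lemma,
there is a minimal closed $K \subseteq X$ with $f[K] = Z$. If
$x \in I(K)$, then minimality gives
$f[K \setminus \{x\}] = Z \setminus \{f(x)\}$. This set is compact, so
$f(x) \in I(Z)$. Hence $Y^{(\hgt(Y))}$ is empty.
\end{proof}

By a \emph{real} we shall mean a function $r : \omega \to 2^\omega$; it
may be identified with a subset of $\omega \times \omega$.

\begin{definition}
\label{def-h}
For a countable set $C$ of reals, let $Y_C$ be the closure in
$(2^\omega)^C$ of
$\{ \langle r(n) : r \in C \rangle : n \in \omega \}$, and let
$h(C) = \hgt(Y_C)$.
\end{definition}

By Lemma \ref{lemma-basic}, $h(C) < \omega_1$. The definition involves no
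ordering of $C$, and yet $h$ can bound order types:

\begin{lemma}
\label{lemma-high}
Let $\gamma > 0$, and suppose that:
\begin{itemize}
\item[1.] $X$ is a compact scattered space.
\item[2.] $\langle E_\xi : \xi < \gamma \rangle$ is a sequence of pairwise
disjoint countably infinite subsets of $X$, with
$E_\xi \subseteq \overline{E_\eta}$ for all $\eta < \xi < \gamma$.
\end{itemize}
Then there are reals $r_\xi$, for $\xi < \gamma$, such that
$h(\{r_\xi : \xi \in a\}) \ge \otp(a)$ for every countable
$a \subseteq \gamma$.
\end{lemma}
\begin{proof}
Passing to $\overline{E_0}$ and renaming points, we may take
$E_0 = \omega$ to be dense in $X$. Being compact and totally disconnected,
$X$ is zero-dimensional, so countably many clopen sets suffice to separate
the points of $E_\xi$. Their characteristic functions form a continuous
map $f_\xi : X \to 2^\omega$ which is one-to-one on $E_\xi$. Let
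$r_\xi = f_\xi \res \omega$. By density, $r_\xi$ determines $f_\xi$.

List a countable $a \subseteq \gamma$ in increasing order as
$\langle \xi_\mu : \mu < \alpha \rangle$, and put
$C = \{r_\xi : \xi \in a\}$ and $Y = Y_C$. Let $f : X \to (2^\omega)^C$ be
the map whose coordinate at $r_\xi$ is $f_\xi$. It is continuous, and
one-to-one on each $E_{\xi_\mu}$. Since $X$ is compact and $\omega$ is
dense, $f[X] = Y$, so $Y$ is scattered. To see that $\hgt(Y) \ge \alpha$,
it is therefore enough to show, by induction on $\mu < \alpha$, that
\[
f[E_{\xi_\mu}] \subseteq Y^{(\mu)} .
\]
Let $x \in E_{\xi_\mu}$ and $\nu < \mu$. By (2), every neighborhood of $x$
contains infinitely many points of $E_{\xi_\nu}$. Since $f$ is continuous
and one-to-one on $E_{\xi_\nu}$, every neighborhood of $f(x)$ contains
infinitely many points of $f[E_{\xi_\nu}] \subseteq Y^{(\nu)}$. So
$f(x) \in Y^{(\nu+1)}$ for all $\nu < \mu$; that is, $f(x) \in Y^{(\mu)}$.
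\end{proof}

Next we describe the forcing; for nice names, automorphisms, and
$\Delta$-systems, see \cite[Chapters II and VII]{KUN}. In the ground model
$V$, let $\cccc = 2^{\aleph_0}$, let $\theta$ be arbitrary, and let $\PPP$
be one of the following:
\begin{itemize}
\item[(R)] Random real forcing: the Baire subsets of $2^\theta$ of
positive measure, ordered by inclusion.
\item[(P)] A ccc finite support product
$\prod^{fin}_{i \in \theta} \PPP_i$ of isomorphic partial orders of size
at most $\cccc$. We identify the factors with one another.
\end{itemize}
Both are ccc. By Maharam's theorem \cite{Ma}, (R) accounts for all
extensions by measure algebras.

Say that a countable $J \subseteq \theta$ \emph{supports} $p \in \PPP$
iff, in case (R), $p = \{x \in 2^\theta : x \res J \in H\}$ for some Borel
$H \subseteq 2^J$, or, in case (P), $p_i = \one$ for all $i \notin J$. Say
that $J$ supports a nice name for a real iff it supports every condition
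in the antichains making up that name. The permutations of $\theta$ act on
$\PPP$ as automorphisms, by moving coordinates, and hence they act on
names. For nice names $\dot r$ for reals, we have:
\begin{itemize}
\item[(i)] Each $\dot r$ is supported by some countable $J$.
\item[(ii)] Each countable $J$ supports at most $\cccc$ such names.
\item[(iii)] If $J$ supports $\dot r$ and $\pi$ is a permutation of
$\theta$, then $\pi \dot r$ is a nice name supported by $\pi[J]$, and
depends only on $\dot r$ and $\pi \res J$.
\end{itemize}
Indeed, the same three statements for conditions are immediate from the
definitions, and by the ccc, $\dot r$ is made up of countably many
conditions. Apart from the ccc, (i)--(iii) are all that we use about
$\PPP$.

\begin{lemma}
\label{lemma-low}
In $V$, let $\kappa = \cccc^+$ and let $\PPP$ be as in \textup{(R)} or
\textup{(P)}. In any $\PPP$-generic extension $V[G]$, for every sequence
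of reals $\langle r_\xi : \xi < \kappa \rangle$ there is a countable
$a \subseteq \kappa$ with $h(\{r_\xi : \xi \in a\}) < \otp(a)$.
\end{lemma}
\begin{proof}
Fix a sequence $\langle \dot r_\xi : \xi < \kappa \rangle \in V$ of nice
names for the $r_\xi$, and work in $V$. For $a \subseteq \kappa$, let
$\dot C_a = \{ (\dot r_\xi, \one) : \xi \in a \}$; this is a name for
$\{r_\xi : \xi \in a\}$.

Choose a countable support $J_\xi$ for each $\dot r_\xi$. Since
$\cccc^{\aleph_0} < \kappa$, the $\Delta$-system lemma gives
$S \in [\kappa]^\kappa$ such that $J_\xi = R \cup D_\xi$ for $\xi \in S$,
where $R$ and the $D_\xi$ are pairwise disjoint. We may assume that these
$D_\xi$ have the same size, possibly $0$. Let $D$ be one of them, and for
$\xi \in S$ let $\sigma_\xi$ be a permutation of $\theta$ which exchanges
$D_\xi$ with $D$ and fixes all other points. Each
$\sigma_\xi \dot r_\xi$ is supported by $R \cup D$, so by (ii) we may
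shrink $S$, keeping its size, so that these names all coincide. Thus
\[
\sigma_\eta^{-1} \sigma_\xi \, \dot r_\xi = \dot r_\eta
\qquad \text{for all } \xi, \eta \in S .
\]

Let $b$ consist of the first $\omega$ elements of $S$. It is forced that
$h(\dot C_b)$ is a countable ordinal, so by the ccc there is an infinite
$\alpha < \omega_1$ such that
\[
\one \Vdash h(\dot C_b) < \check\alpha . \tag{$*$}
\]
Let $a$ consist of the next $\alpha$ elements of $S$, so that
$\otp(a) = \alpha$, and fix a bijection $e : b \to a$. Let $\pi$ be the
permutation of $\theta$ which, for each $\xi \in b$, maps $D_\xi$ onto
$D_{e(\xi)}$ by $\sigma_{e(\xi)}^{-1} \sigma_\xi$ and maps $D_{e(\xi)}$
back by the inverse, and which fixes all other points. For $\xi \in b$,
$\pi$ agrees with $\sigma_{e(\xi)}^{-1} \sigma_\xi$ on $R \cup D_\xi$, so
$\pi \dot r_\xi = \dot r_{e(\xi)}$ by (iii). Hence
$\pi \dot C_b = \dot C_a$. Since $h$ is defined without parameters,
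applying $\pi$ to $(*)$ gives $\one \Vdash h(\dot C_a) < \check\alpha$.
\end{proof}

Kunen's theorem now follows. When $V$ satisfies CH, its last sentence says
that $V[G]$ satisfies $(B)$.

\begin{theorem}[Kunen]
\label{thm-main}
In $V$, let $\kappa = (2^{\aleph_0})^+$ and let $\PPP$ be as in
\textup{(R)} or \textup{(P)}. In any $\PPP$-generic extension $V[G]$, if
$X$ and $\langle E_\xi : \xi < \gamma \rangle$ satisfy $(1)$ and $(2)$ of
Lemma \ref{lemma-high}, then $\gamma < \kappa$. Consequently, every
compact scattered space in $V[G]$ has fewer than $\kappa$ countably
infinite levels.
\end{theorem}
\begin{proof}
If $\gamma \ge \kappa$, then the first $\kappa$ of the reals given by
Lemma \ref{lemma-high} contradict Lemma \ref{lemma-low}. For the last
sentence, note that when $X$ is scattered, $I(X^{(\alpha)})$ is dense in
$X^{(\alpha)}$, which contains all later levels. So the countably infinite
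levels, listed in increasing order, satisfy (2).
\end{proof}

Finally, Kunen \cite{Ku} asks for an abstract principle which implies
$(B)$ and holds in both the Cohen and the random real models. The proof of
Lemma \ref{lemma-low} applies unchanged to any function $h$ from countable
sets of reals into $\omega_1$ which is definable without parameters (give
$h$ the value $0$ wherever its definition fails to specify a countable
ordinal). So, over a ground model of CH, all the extensions above satisfy
the following schema: for each such $h$ and each sequence of reals
$\langle r_\xi : \xi < \omega_2 \rangle$, some countable
$a \subseteq \omega_2$ has $h(\{r_\xi : \xi \in a\}) < \otp(a)$. By Lemma
\ref{lemma-high}, one instance of this schema implies $(B)$ in ZFC. For
earlier principles about definable properties of long sequences of reals,
see Brendle and Fuchino \cite{BF}.

\end{document}
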